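# Closed level sets and the shape of convex toric domains

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the shape invariant of every convex toric domain in $\mathbb R^4$, that is, the set of area classes of the Lagrangian tori it contains. The answer is governed by the maximum of the height function of the moment image. Below this threshold, product tori of arbitrary length can be squeezed into the domain. At or above it, only the area classes of toric fibres occur.

# 1 Introduction

The shape invariant, introduced by Eliashberg [Eli91] after work of Sikorav [Sik89], records the periods of the Lagrangian tori in an exact symplectic manifold. It obstructs symplectic embeddings, but it is hard to compute, even for subsets of $\mathbb R^4$. Hind and Opshtein determined it for balls and polydisks [HO20], and Hind and Zhang for ellipsoids of integer eccentricity [HZ24]. See [HK26; HZ26] for recent developments. To our knowledge, no formula covering all convex toric domains was known. We give one here.

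The threshold in our formula comes from the *canonical form* of Schmitz [Sch25]. He keeps a moment polygon fixed and slides the nodes of an almost toric fibration until the *height function* of the polygon becomes integral affine. Its level sets are then closed straight lines, along which nodes can be slid and fibres can be translated indefinitely. Our constructions in open toric domains resemble these two moves. The proof has three ingredients:

- Proposition 3.1 slides the slices of a domain along parallel lines, which reduces the constructions to a single ellipsoid.
- Proposition 3.4 translates a torus around a model of a closed level set in this ellipsoid.
- Proposition 4.2 shows that in a thin domain every sufficiently long torus can be made to link a coordinate axis.

In Section 2 we collect facts about area classes and the height function. Section 3 contains the constructions, summarized in Section 1.2. Section 4 contains the obstruction summarized in Section 1.3, and the proof of the main theorem.

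## 1.1 The shape invariant

On $\mathbb C^2$ we use the coordinates $x=\pi|z_1|^2$, $y=\pi|z_2|^2$ and the angles $\theta,\vartheta\in\mathbb R/\mathbb Z$ of $z_1,z_2$. Thus $\omega=dx\wedge d\theta+dy\wedge d\vartheta$. The fibre of $\mu=(x,y)$ over $(r,s)$ is the product torus $L(r,s)$.

Let $\Omega\subset\mathbb R^2_{\ge0}$ be non-empty, bounded, relatively open and convex. Assume that it is *down-closed*: with $(x,y)$ it contains $[0,x]\times[0,y]$. Then $X_\Omega=\mu^{-1}(\Omega)$ is called a **convex toric domain**. Set

$$A=\sup_\Omega x,\qquad B=\sup_\Omega y,\qquad C=\sup_\Omega\,(x+y),\qquad M=\min\Big\{\frac A2,\frac B2,\frac C3\Big\}.$$

By Lemma 2.5, $M$ is the maximum of the height function of $\Omega$.

A Lagrangian torus $L\subset\mathbb C^2$ has **area class** $(r,s)$ if $H_1(L;\mathbb Z)$ has a basis of two classes of Maslov index $2$ with areas $r$ and $s$. Every torus has exactly one area class with $0<r=s$ or $0<2r\le s$. We call it **reduced**. The **shape** of a domain is the set of reduced area classes of the tori in it.

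**Theorem A** (Section 4.4)**.** *Let $X_\Omega$ be a convex toric domain and let $(r,s)$ be a reduced area class. The following are equivalent:*

1. *$X_\Omega$ contains a Lagrangian torus of area class $(r,s)$.*
2. *Some Hamiltonian diffeomorphism of $\mathbb C^2$ maps $L(r,s)$ into $X_\Omega$.*
3. *$r<M$, or $(r,s)\in\Omega$, or $(s,r)\in\Omega$.*

**Example 1.1.** For the ellipsoid $\{x/a+y/b<1\}$ with $a\le b$ we have $M=\min\{a/2,b/3\}$. For the quadrilateral with vertices $(0,0),(2,0),(\frac32,\frac32),(0,2)$ we have $M=1$. Its volume is smaller than that of the ball, polydisk and integer ellipsoids with $M=1$ treated in [HO20; HZ24].

*Remark* 1.2. The case $r=s$ of Theorem A is due to Pereira [Per22], and we use the results of [HO20] as an input. We claim no priority for the special case of ellipsoids, on which [HZ26] refers to further work.

## 1.2 Squeezing product tori

The constructive half of Theorem A does not need the class to be reduced.

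**Theorem B** (Corollary 3.5)**.** *If $r<M$, then for every $s\ge r$ some Hamiltonian diffeomorphism of $\mathbb C^2$ maps $L(r,s)$ into $X_\Omega$.*

**Example 1.3.** The mechanism is easiest to see in a closed toric manifold. Let $r$ be less than the maximum of the height function, and pass to the canonical form [Sch25, Proposition 3.17]. For generic $r$, the level set of height $r$ is a closed straight line, and the reduced space over it is a two-torus. Translate a fibre along this line. The circle generated by the height function keeps its area $r$, while the area of the other generator grows without bound.

This argument does not apply to $X_\Omega$ as it stands, because the hypersurface over the level set crosses the divisor at infinity. We therefore build a piece of it by hand, with a punctured torus as reduced space. The building block is the lifting map of symplectic folding [Schl05], which was used to wind long tori in [HO20]. The use of a punctured torus to absorb a large area goes back to Guth [Gut08].

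## 1.3 Tori in thin domains

The obstructive half rests on the following statement.

**Theorem C** (Theorem 4.4)**.** *Let $L\subset\{y<2r\}$ be a Lagrangian torus of area class $(r,s)$ with $s\ge2r$. Then $(s,r)$ lies in the down-closed convex hull of $\mu(L)$.*

For Hamiltonian images of product tori, this overlaps with the work of Hind and Kerman [HK26]. Our proof applies to arbitrary tori. We first move $L$ off a coordinate axis, using the fibrations of [DGI16]. Away from the axis we can pass to a cover and apply a shear, which turns any supporting line of rational slope into the side of a polydisk.

# 2 Area classes & the height function

## 2.1 Area classes

For a Lagrangian torus $L\subset\mathbb C^2$, let $a$ and $m$ be the area and Maslov homomorphisms on $H_1(L;\mathbb Z)$. The area is the integral of $x\,d\theta+y\,d\vartheta$. The image of $m$ is $2\mathbb Z$, and some class of Maslov index $2$ has positive area [Vit90].

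If $(e_1,e_2)$ is a basis realizing the area class $(r,s)$, the classes of Maslov index $2$ are the classes $e_1+k(e_2-e_1)$. Their areas are $r+k(s-r)$. This gives the existence and uniqueness of the reduced area class.

A Lagrangian isotopy is **exact** if $a$ is constant along it. Exact isotopies are induced by Hamiltonian isotopies.

*Remark* 2.1. Let $(e,f)$ be a basis with $a(e)=1$ and $m(e)=2$, and put $\delta=a(f)-m(f)/2$. The class $f-\frac12m(f)e$ has Maslov index $0$ and area $\delta$. Hence $L$ has area class $(1,1+|\delta|)$.

We quote two results. The first is the obstructive part of the computation of the shapes of balls and polydisks.

**Theorem 2.2** ([HO20])**.** *Let $L\subset\mathbb C^2$ be a Lagrangian torus of area class $(1,s)$ with $s\ge2$.*

1. *$L$ is not contained in $\{x+y<3\}$.*
2. *If $L\subset\{x<d,\ y<2\}$, then $s<d$.*

**Theorem 2.3** ([Per22])**.** *The supremum, over Lagrangian tori in a four-dimensional convex toric domain $X_\Omega$, of the least positive value of $a$ equals $\sup\{t\mid(t,t)\in\Omega\}$.*

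## 2.2 The height function

Let $h(\lambda)=\sup_{p\in\Omega}\langle\lambda,p\rangle$ be the support function of $\Omega$.

**Definition 2.4.** The **height function** of $\Omega$ is

$$\mathcal F(p)=\inf_{\lambda\in\mathbb Z^2\setminus\{0\}}\big(h(\lambda)-\langle\lambda,p\rangle\big).$$

On a Delzant polygon it suffices to let $\lambda$ range over the edge normals, so this agrees with the definition in [Sch25].

**Lemma 2.5.** *We have $\max\mathcal F=\mathcal F(M,M)=M$.*

*Proof.* The function $\mathcal F$ is bounded above by each of $x$, $y$, $A-x$, $B-y$ and $C-x-y$. Averaging two or three of these bounds gives $\mathcal F\le M$.

Conversely, we show that $h(i,j)\ge(i+j+1)M$ for all $(i,j)\ne0$. If $i\ge j\ge0$, then

$$h(i,j)\ge\max\{iA,jC\}\ge\max\{2i,3j\}M\ge(i+j+1)M.$$

If $i<0$, then $h(i,j)\ge\max\{j,0\}B\ge jM\ge(i+j+1)M$. The other cases are symmetric. □

# 3 Closed level sets

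Write $E_\rho=\{x/3+y/2<\rho\}$. For this ellipsoid, $M=\rho$.

## 3.1 Sliding slices

In the canonical form of a blow-up of $\mathbb CP^2$, a parked node can be slid parallel to the line at infinity. The next proposition resembles this move. It slides whole slices $\Omega\cap\{x+y=t\}$ and needs no nodes.

**Proposition 3.1.** *If $\rho<M$, then some Hamiltonian diffeomorphism of $\mathbb C^2$ maps $E_\rho$ into $X_\Omega$.*

*Proof.* Rescale so that $\rho=1$. The reduced space of $x+y$ at level $t$ is $(\mathbb CP^1,t\omega_1)$, where $\omega_1$ has total area $1$. Let $K_t,N_t\subset\mathbb CP^1$ be the sets corresponding to $\overline{E_1}$ and $X_\Omega$. Both families decrease with $t$. Write $|\cdot|$ for the $\omega_1$-area.

For $2<t\le3$, the set $K_t$ is a closed disc (a point if $t=3$) with $t|K_t|=6-2t$. For $t>3$ it is empty. The set $N_t$ is open and connected, and it is all of $\mathbb CP^1$ for $t<\min\{A,B\}$.

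The function $\ell(t)=t|N_t|$ is the affine length of the slice of $\Omega$. It is therefore concave and positive on $(0,C)$. Since $A,B>2$ and $C>3$, we have $\ell(2)=2$ and $\ell(3)>0$. Hence

$$|K_t|<|N_t|\qquad\text{for }2<t\le3.$$

By uniform continuity we can choose $2<t_0<t_1<\dots<t_n=3$ with $t_1<\min\{A,B\}$ and

$$|K_{t_{i-1}}|<|N_{t_{i+1}}|\qquad\text{for }1\le i<n.$$

We construct a Hamiltonian isotopy $\phi_t$ of $\mathbb CP^1$ with $\phi_t(K_t)\subset N_t$. Set $\phi_t=\mathrm{id}$ for $t\le t_0$. Suppose that $\phi_{t_{i-1}}(K_{t_{i-1}})\subset N_{t_i}$, which holds for $i=1$.

A closed disc in a connected open surface can be moved, by a compactly supported Hamiltonian isotopy, into any connected open subset of larger area. So for $i<n$ we can use the interval $[t_{i-1},t_i]$ to move this disc into $N_{t_{i+1}}$, with support in $N_{t_i}$. From $t_{n-1}$ on we keep $\phi_t$ constant. For $t\in[t_{i-1},t_i]$ we then have

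$$\phi_t(K_t)\subset\phi_t(K_{t_{i-1}})\subset N_{t_i}\subset N_t .$$

Let $G_t$ generate $\phi_t$, with $G_t=0$ for $t\le t_0$. On $\mathbb C^2$ consider the Hamiltonian

$$H_u(z)=t^2\,G_{ut}([z]),\qquad t=x+y,\quad u\in[0,1],$$

cut off in the region $t>3$. It vanishes near the origin and is invariant under the Hopf action. Its flow preserves $t$ and induces $u\mapsto\phi_{ut}$ on the reduced space at each level $t\le3$. Its time-one map therefore sends $\overline{E_1}$ into $X_\Omega$. □

## 3.2 A piece of a closed level set

Fix $\rho>1$ and $s>1$. Choose $b>2$, $k>\frac32$ and $\varepsilon>0$ such that

$$3\varepsilon+kb<3\rho,\qquad b+3\varepsilon<s+1. \tag{1}$$

Since $k/3>1/2$, there are $\eta\in(0,\frac16)$ and a smooth function $\kappa:\mathbb R\to\mathbb R$ with

$$\kappa(\theta+\tfrac13)=\kappa(\theta)+\tfrac12,\qquad 0\le\kappa'\le k,\qquad \kappa|_{[-\eta,\eta]}=0 .$$

**Definition 3.2.** Let $U\subset(0,\infty)\times\mathbb R/2\mathbb Z$, with coordinates $(x,\theta)$, be the union of the **rim** $\{x>2\varepsilon\}$ and the six **spokes** $S_j=\{|\theta-j/3|<\eta\}$, $j\in\mathbb Z/6$.

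Take two copies $D_0,D_1$ of the disc $\{z_1\mid x<\varepsilon\}$. Glue $S_j\cap\{x<\varepsilon\}$ to $D_{j\bmod2}$ using the polar coordinates $(x,\theta\bmod1)$. Call the resulting surface $\Sigma$, give it the area form $dx\wedge d\theta$, and let $\Sigma_0=\Sigma\cap\{x<3\varepsilon\}$.

Let $H=\{z\mid\pi|z|^2<b,\ \operatorname{Im}z>0\}$, a half-disc of area greater than $1$. Define $\Phi:\Sigma\times H\to\mathbb C^2$ as follows. On $D_j\times H$ set $\Phi(z_1,z)=(z_1,(-1)^jz)$. On $U\times H$, in the coordinates $(x,\theta,z_2)$ of the target, set

$$\Phi(x,\theta,z)=\Big(x+\kappa'(\theta)\,(b-\pi|z|^2),\ \ \theta\bmod1,\ \ e^{2\pi i\kappa(\theta)}z\Big). \tag{2}$$

This is well defined because $\kappa(\theta+2)=\kappa(\theta)+3$, and because $\kappa=j/2$ on $S_j$.

**Lemma 3.3.** *The map $\Phi$ is a symplectic embedding, and $\Phi(\Sigma_0\times H)\subset E_\rho$.*

*Proof.* Let $(y,\vartheta)$ be the polar coordinates of $z$. The pullback of $\omega$ under (2) is

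$$dx\wedge d\theta-\kappa'\,dy\wedge d\theta+dy\wedge d\vartheta+\kappa'\,dy\wedge d\theta,$$

which is the product form.

A point of the image with $x<\varepsilon$ comes from one of the two discs. Its preimage is unique since $H\cap(-H)=\emptyset$.

Any other point of the image comes from $U\times H$. It determines $\theta\bmod1$ and $|z|$, and hence $x$. Replacing $\theta$ by $\theta+1$ changes the sign of $e^{2\pi i\kappa(\theta)}$, so the condition $z\in H$ determines $\theta\bmod2$. Thus $\Phi$ is injective.

Finally, by (1), on the image of $\Sigma_0\times H$ we have

$$x+\tfrac32y<3\varepsilon+k(b-y)+\tfrac32y\le3\varepsilon+kb<3\rho .\qquad\square$$

## 3.3 Translating a torus

Choose an embedded circle $\Gamma\subset H$ enclosing area $1$. Every embedded loop $\gamma\subset\Sigma$ gives a Lagrangian torus $T(\gamma)=\Phi(\gamma\times\Gamma)$. An isotopy of $\gamma$ that sweeps out zero area at all times gives an exact isotopy of $T(\gamma)$.

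Call a smooth function $f:\mathbb R/\mathbb Z\to(0,\infty)$ **admissible** if

$$f>2\varepsilon\ \text{ on }[\eta,\tfrac23-\eta],\qquad f<\varepsilon\ \text{ on }[\tfrac23+\eta,1-\eta].$$

The graph $x=f(\theta)$ then defines an embedded loop $\gamma_f\subset\Sigma$. It runs through $U$ for $\theta\in(-\eta,\frac23+\eta)$ and closes up in $D_0$.

**Proposition 3.4.** *For $\rho>1$ and $s>1$, some Hamiltonian diffeomorphism of $\mathbb C^2$ maps $L(s,1)$ into $E_\rho$.*

*Proof.* We proceed in three steps.

**The product torus.** We claim that $T(\gamma_f)$ is Hamiltonian isotopic to $L(s,1)$ whenever $\int_0^1 f=s+1-b$.

Let $g$ be a positive function on $\mathbb R/\mathbb Z$, and let $\chi$ be non-decreasing with $\chi(\theta+1)=\chi(\theta)+1$. Set

$$T_{g,\chi}=\Big\{\big(g(\theta)+\chi'(\theta)(b-\pi|z|^2),\ \theta,\ e^{2\pi i\chi(\theta)}z\big)\ \Big|\ \theta\in\mathbb R/\mathbb Z,\ z\in\Gamma\Big\}.$$

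This is an embedded Lagrangian torus. The loops $\theta=\text{const}$ have area $1$, and the loops $z=\text{const}$ have area $\int g+b$.

We have $T(\gamma_f)=T_{f,\chi}$, where $\chi=\kappa$ on $[0,\frac23]$ and $\chi=1$ on $[\frac23,1]$. Linear interpolation to $g\equiv s+1-b$ and $\chi(\theta)=\theta$ is an exact isotopy. It ends at the torus

$$\{x+y=s+1,\ \ e^{-2\pi i\theta}z_2\in\Gamma\}.$$

Now move $\Gamma$ to the round circle of area $1$, inside the disc of area $s+1$ and through circles enclosing area $1$. This is another exact isotopy, and it ends at $L(s,1)$.

**The translation.** Choose an admissible $f_0<\frac52\varepsilon$ that is constant on $[\eta,\frac23-\eta]$. Let $\gamma'\subset\Sigma_0$ be an embedded loop which starts in $D_1$, climbs monotonically through $S_1$ to a level in $(\frac52\varepsilon,3\varepsilon)$, follows the rim in the positive direction to $S_3$, and descends to $D_1$. It meets $\gamma_{f_0}$ exactly once, transversely, in $S_1$.

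Take coordinates $(p,q)\in(-\delta,\delta)\times\mathbb R/\mathbb Z$ with area form $dp\wedge dq$ on a thin annulus around $\gamma'$ in $\Sigma_0$. Let $\psi_u$ be the flow of $\zeta(p)\partial_q$, where $\zeta$ is a bump function with integral $\pm1$. This flow is symplectic and supported in $\Sigma_0$. For the right choice of sign, every loop homologous to $\gamma_{f_0}$ gains area at unit rate under $\psi_u$.

**The isotopy.** By (1), the number $v=s+1-b-\int f_0$ is positive. Let $\beta\ge0$ be supported in $(\eta,\frac23-\eta)$ with integral $1$. The embedded loops

$$c_u=\psi_u\big(\gamma_{f_0+(v-u)\beta}\big),\qquad u\in[0,v],$$

sweep out zero area, since the gain from $\psi_u$ cancels the loss from shrinking the graph. By the first step, $T(c_0)$ is Hamiltonian isotopic to $L(s,1)$. The loop $c_v=\psi_v(\gamma_{f_0})$ lies in $\Sigma_0$, so $T(c_v)\subset E_\rho$ by Lemma 3.3. □

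**Corollary 3.5.** *If $r<M$ and $s\ge r$, then some Hamiltonian diffeomorphism of $\mathbb C^2$ maps $L(r,s)$ into $X_\Omega$.*

*Proof.* Rescale so that $r=1$ and choose $1<\rho<M$. The tori $L(1,s)$ and $L(s,1)$ are related by a unitary map, and $L(1,1)\subset E_\rho$. Apply Propositions 3.4 and 3.1. □

# 4 Thin domains

Throughout Sections 4.1 and 4.2, $L$ is a Lagrangian torus with a basis $e_1,e_2$ of Maslov index $2$ and areas $1$ and $s\ge2$. We assume

$$L\subset\{y<2\}\cap\{x+\sigma y<c\}$$

for some $\sigma,c>0$.

## 4.1 Fibrations & neck stretching

Choose $w<\min\{2,c/\sigma\}$ with $y<w$ on $L$, and choose $R>\max\{c,w\}$. Compactify $\{x<R,\ y<w\}$ to $Y=S^2(R)\times S^2(w)$. Let

$$S_\infty=\{y=w\},\qquad F_0=\{x=0\},\qquad F_\infty=\{x=R\},\qquad Z=\{x+\sigma y<c\}\subset Y,$$

and let $F$ be the class of $F_0$. Note that $F_0\subset Z$.

Let $\sigma(t)$ be a non-increasing function on $[c,R]$ that equals $\sigma$ near $c$ and $0$ near $R$. The symplectic spheres

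$$\{x=t-\sigma(t)y,\ \theta=\text{const}\},$$

together with $F_\infty$, foliate $Y\setminus Z$ and meet $S_\infty$ orthogonally. Fix a compatible almost complex structure $J_0$ for which these spheres, $S_\infty$ and $F_0$ are holomorphic. Let $\mathcal J$ be the connected space of tame structures that agree with $J_0$ along $(Y\setminus Z)\cup S_\infty$.

Let $J\in\mathcal J$. By positivity of intersections with $S_\infty$ and $F_\infty$, the class $F$ cannot split into classes of $J$-holomorphic spheres. By [Gro85], the $J$-spheres in class $F$ therefore foliate $Y$, and the foliation depends smoothly on $J$. We call these spheres **leaves**. Each leaf meets $S_\infty$ once and transversely, which defines a fibration $\pi_J:Y\to S_\infty$. The set $Z$ is a union of leaves, and $\pi_J(Z)=Z\cap S_\infty$ is an open disc.

Identify $L$ with the flat torus $\mathbb R^2/\mathbb Z^2$, with coordinates $\varphi_1,\varphi_2$ whose circles represent $e_1,e_2$. We stretch the neck around $L$ inside $Z\setminus S_\infty$, as in [DGI16, Sections 2–4]. This gives structures $J_\tau\in\mathcal J$, $\tau\ge0$, that are all equal to a standard structure on a compact disc bundle $W$ around $L$. We use three facts from there.

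- **Compactness.** As $\tau\to\infty$, any sequence of $J_\tau$-leaves has a subsequence converging to a building of genus zero. Its top level lies in $Y\setminus L$, its bottom level in $T^*L$, and its intermediate levels in the symplectization. Non-constant components below the top level have at least two punctures, and at least one of these is positive.
- **Index.** Each punctured top component compactifies to a surface with boundary on $L$, and so has an even Maslov index $m$. For a generic choice of the structure on $Y\setminus L$, a top component with $n\ge1$ punctures satisfies $n-2+m\ge0$. This also holds for multiple covers.
- **Cylinders.** A holomorphic cylinder in $T^*L$ with ends in the classes $\pm e_1$ is one of the standard cylinders on which $\varphi_2$ and its conjugate momentum are constant.

**Lemma 4.1.** *In any limit of $J_\tau$-leaves meeting $W$, the bottom level is a single cylinder with ends in the classes $\pm e_1$.*

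*Proof.* The bottom level is non-empty, so some top component has a puncture. The top components have positive areas summing to $w$, and Maslov indices summing to $4$. Their intersection numbers with $F_\infty$ and $S_\infty$ are non-negative and sum to $0$ and $1$ respectively. A closed top component would thus represent a positive multiple of $F$, which is impossible by area.

The building has Euler characteristic $2$. Writing $n$ for the number of punctures of a non-constant component, we get

$$\sum_{\text{top}}(n-2+m)+\sum_{\text{lower}}(n-2)+N=2,$$

where $N=0$ if there are no nodes and $N\ge2$ otherwise. All terms are non-negative.

The building is a tree, so it has at least two extremal components. These are planes in the top level, and each contributes at least $1$. Hence there are no nodes, and the building is a chain of cylinders between two planes of Maslov index $2$. Every top cylinder has Maslov index $0$.

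Exactly one top component meets $S_\infty$. The others lie in $\mathbb C^2$, where their areas are determined by their boundary classes. A plane among them has area $1+j(s-1)\in(0,2)$ for some $j\in\mathbb Z$. Since $s\ge2$, this forces $j=0$, so the plane has area $1$ and boundary class $e_1$. A cylinder among them has area a positive multiple of $s-1$, hence at least $1$.

Since $w<2$, at most one top component misses $S_\infty$. So the top level consists of just the two planes, and one of them has boundary class $e_1$. All orbits in the chain therefore lie in the classes $\pm e_1$. Two bottom cylinders would have to be joined by a top cylinder or by a lower cylinder without positive end, and neither exists. □

## 4.2 Linking an axis

For a torus contained in $\{x>0\}$, define the **winding** of a class $e$ by $\nu(e)=\int_e d\theta$.

**Proposition 4.2.** *There is an exact isotopy of $L$ in $\{y<2\}\cap\{x+\sigma y<c\}$ after which $L\subset\{x>0\}$, $\nu(e_1)=0$ and $\nu(e_2)\ne0$.*

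*Proof.* For all large $\tau$, the function $\varphi_2$ varies by at most $\frac1{10}$ on the intersection of $W$ with any $J_\tau$-leaf. Otherwise two points violating this bound would converge to points of the bottom cylinder of Lemma 4.1, on which $\varphi_2$ is constant.

Next consider the leaves through a fixed point of $L$. Their limit cylinder contains a closed geodesic of class $e_1$. So we can fix a large $\tau$ for which, in addition, some leaf contains a loop in $\operatorname{int}W$ of class $e_1$.

Write $\pi=\pi_{J_\tau}$ and $V=\pi(\operatorname{int}W)$. This is an open subset of the disc $Z\cap S_\infty$. The loop just found shows that $\pi_*e_1=0$ in $H_1(V)$.

Since $W$ is compact, every point of $V$ has a neighbourhood $V'$ such that $\varphi_2(W\cap\pi^{-1}V')$ lies in an arc of length $\frac18$. Averaging the midpoints of these arcs with a partition of unity gives a continuous map $g:V\to\mathbb R/\mathbb Z$ such that $g\circ\pi$ is within $\frac18$ of $\varphi_2$ on $\operatorname{int}W$. Thus $g_*\pi_*e_2=1$, and $\pi_*e_2\ne0$ in $H_1(V)$.

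A loop that is homologically non-trivial in a planar open set winds around some point of the complement. So there is $p\in(Z\cap S_\infty)\setminus V$ around which $\pi_*e_2$ has non-zero winding number. The leaf $F_1=\pi^{-1}(p)$ is disjoint from $L$. In $Z$ it has linking number zero with $e_1$ and non-zero linking number with $e_2$.

Join $J_0$ to $J_\tau$ in $\mathcal J$, and join $F_0\cap S_\infty$ to $p$ in $Z\cap S_\infty$. The corresponding leaves form a smooth family of embedded symplectic spheres $F_u\subset Z$, each meeting $S_\infty$ once, transversely and positively. A small modification near these intersection points makes them orthogonal, see [Gom95, Lemma 2.3]. It leaves $F_0$ unchanged and keeps $F_1$ disjoint from $L$.

By symplectic isotopy extension, the family is now induced by a Hamiltonian isotopy $\Psi_u$ that is compactly supported in $Z$ and preserves $S_\infty$. The tori $\Psi_u^{-1}(L)$ stay in $Z\setminus S_\infty\subset\mathbb C^2$ and form an exact isotopy. The last one is disjoint from $F_0$, and its linking numbers with $F_0$ are its windings. □

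## 4.3 Covers & shears

**Lemma 4.3.** *Let $L\subset\{x>0,\ y<2\}$ have a basis $e_1,e_2$ of Maslov index $2$ and areas $1$ and $s\ge2$. Suppose that $\nu(e_1)=0$ and $\nu(e_2)\neq0$. If $\sigma>0$ is rational and $x+\sigma y<c$ on $L$, then $s+\sigma<c$.*

*Proof.* On $\{x>0\}$ we have $m=m_0+2\nu$, where $m_0$ is the Maslov index computed in the frame formed by $\partial_x,\partial_\theta$ and the constant frame of the $z_2$-plane. Put $\nu_2=\nu(e_2)$, so that $m_0(e_2)=2-2\nu_2$.

We apply three symplectic maps, none of which changes the area or the Maslov index of $e_1$. Each time we compute the number $\delta$ of Remark 2.1 and compare it with Theorem 2.2(2).

**A translation.** The map $x\mapsto x+N$ preserves Maslov indices and adds $\nu_2N$ to the area of $e_2$. So $\delta=s-1+\nu_2N$, and the image lies in $\{x<c+N\}$. For large $N$ this contradicts Theorem 2.2(2) unless $\nu_2=\pm1$.

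**A reflection.** Suppose $\nu_2=-1$, and apply $(x,\theta)\mapsto(N-x,-\theta)$ with $N$ large. The class $e_2$ keeps $m_0=4$ and now has winding $1$. It thus has Maslov index $6$ and area $s+N$, so $\delta=s+N-3$. The image lies in $\{x<N\}$, which gives $s+N-2<N$. This contradicts $s\ge2$. Hence $\nu_2=1$ and $m_0(e_2)=0$.

**A shear.** Choose $n\ge1$ with $n\sigma\in\mathbb Z$, and pass to the $n$-fold cover of $\{x>0\}$ on which $\theta\in\mathbb R/n\mathbb Z$. The preimage of $L$ is a torus with basis $e_1$ and $f=ne_2$. The map

$$(x,\theta,z_2)\longmapsto\big(n(x+\sigma y),\ \theta/n,\ e^{-2\pi i\sigma\theta}z_2\big)$$

embeds the cover into $\mathbb C^2$ and preserves $x\,d\theta+y\,d\vartheta$.

Along $f$ it rotates the $z_2$-plane through $-n\sigma$ full turns. The image of $f$ therefore has $m_0=-2n\sigma$, winding $1$ and area $ns$. So $1+\delta=n(s+\sigma)\ge2$. The image torus lies in $\{x<nc,\ y<2\}$, and Theorem 2.2(2) gives $n(s+\sigma)<nc$. □

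**Theorem 4.4.** *Let $L\subset\{y<2r\}$ be a Lagrangian torus of area class $(r,s)$ with $s\ge2r$. Then $(s,r)$ lies in the down-closed convex hull $K$ of $\mu(L)$.*

*Proof.* Rescale so that $r=1$, and suppose that $(s,1)\notin K$. Since $K$ is compact, convex and down-closed, a linear function with non-negative coefficients strictly separates it from $(s,1)$. After a perturbation, there are a rational $\sigma>0$ and $c<s+\sigma$ with $x+\sigma y<c$ on $L$. Proposition 4.2 and Lemma 4.3 now give $s+\sigma<c$, a contradiction. □

## 4.4 The shape of a convex toric domain

*Proof of Theorem A.* Statement 3 implies statement 2, by Corollary 3.5 or by inclusion. Statement 2 clearly implies statement 1.

Assume statement 1, and let $L\subset X_\Omega$ have area class $(r,s)$. If $r=s$, the least positive value of $a$ is $r$. By compactness, $L$ lies in $X_{\lambda\Omega}$ for some $\lambda<1$, so Theorem 2.3 gives $(r,r)\in\Omega$.

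Now let $s\ge2r$ and $r\ge M$. Then $C\le3r$, or $B\le2r$, or $A\le2r$. The first case contradicts Theorem 2.2(1). In the second case, Theorem 4.4 gives $(s,r)\in\Omega$. In the third case we exchange the coordinates and get $(r,s)\in\Omega$. □

*Remark* 4.5. It follows that $M$ is the supremum of all $\rho$ for which $E_\rho$ embeds symplectically into $X_\Omega$. One inequality is Proposition 3.1. For the other, such an embedding produces tori of area class $(r,s)$ for all $r<\rho$ and all large $s$. Since $\Omega$ is bounded, Theorem A gives $r<M$.

# 5 Some open questions

## 5.1 Non-reduced product tori

For $r<s<2r$, the torus $L(r,s)$ has a reduced area class whose first entry is smaller than $r$. Theorem A therefore does not decide whether $L(r,s)$ itself can be squeezed into $X_\Omega$. Theorem B decides this for $r<M$.

*Question* 5.1. Let $M\le r<s<2r$. If a Hamiltonian image of $L(r,s)$ lies in $X_\Omega$, must $(r,s)$ or $(s,r)$ lie in $\Omega$?

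## 5.2 More general polygons

Example 1.3 works for every Delzant polygon, whereas Proposition 3.1 uses that $\Omega$ is down-closed.

*Question* 5.2. Let $\Omega\subset\mathbb R^2_{\ge0}$ be any bounded convex domain containing the origin. Is $\max\mathcal F$ still the supremum of all $r$ for which $X_\Omega$ contains tori of area class $(r,s)$ with $s$ arbitrarily large?

## 5.3 Higher dimensions

*Question* 5.3. Does the maximum of the height function play the same role for the tori $L(r,\dots,r,s)$ in convex toric domains in $\mathbb C^n$?
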